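\documentclass[abstract=true, DIV=14, parskip=half]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\fO}{\mathcal{O}}

\title{Sorting by block-reversals: the optimum is hard to find}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \emph{block-reversal sorting}, introduced by Pinter and Skiena in 2002, a sequence is sorted by reversing contiguous blocks, and each reversal costs the length of its block. In \emph{block-partition sorting}, introduced by Jel\'inek, Opler, and Pek\'arek in 2024, one step reverses all blocks of a partition at once. Kozma recently determined the worst-case cost in both models, and pointed out that little is known about sorting a given input optimally.

We show that this is NP-hard in both models. In the first, it is NP-hard even to approximate the optimum within some fixed factor $1+\varepsilon$, for signed as well as unsigned permutations. In the second, it is NP-complete to decide whether $k$ steps suffice, already for $k\le\log n$.
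\end{abstract}

\section{Introduction}

Let $S$ be a permutation of $[n]$. A \emph{block-reversal} reverses a contiguous block of $S$ and costs the number of elements in the block. We write $B(S)$ for the least total cost of turning $S$ into $(1,\dots,n)$. Pinter and Skiena~\cite{PS} proposed this distance for comparing genomes. In the \emph{signed} variant~\cite{Swidan}, a reversal also flips the signs of its elements, and all signs must be positive at the end.

In the \emph{block-partition} model, one \emph{step} cuts the sequence into contiguous blocks and reverses all of them. A step costs $n$, and $P(S)$ is the least cost of sorting $S$. The model is due to Jel\'inek, Opler, and Pek\'arek~\cite{JOP}, who note that $P(S)/n$ is the number of pop-stacks in series needed to sort $S$.

Kozma~\cite{Kozma} proved that the worst case is $\Theta(n\log^2 n)$ in both models, where $\log=\log_2$. He left open the complexity of deciding which blocks to reverse for a given input.

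\paragraph{The complexity of optimal sorting.}
For $B(S)$, Pinter and Skiena gave an $\fO(\log^2 n)$-approximation. Bender et al.~\cite{Bender} improved the ratio to $\fO(\log n)$, and solved the problem exactly for sequences of zeros and ones. If every reversal has unit cost, then the unsigned problem is NP-hard~\cite{Caprara} and hard to approximate~\cite{BK}, while the signed problem is solvable in polynomial time~\cite{HP}. Pinter and Skiena describe the weighted problem as NP-hard, but the unit-cost results do not imply this for linear costs. We know of no earlier hardness proof for $B(S)$ or $P(S)$.

\begin{theorem}\label{thmB}
There is an $\varepsilon>0$ such that it is NP-hard to approximate $B(S)$ within a factor $1+\varepsilon$, even when $B(S)\le 2n$. The same holds for signed permutations.
\end{theorem}

\begin{theorem}\label{thmP}
Given $S$ and $k$, it is NP-complete to decide whether $P(S)\le kn$, even when $k\le\log n$.
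\end{theorem}

In particular, charging reversals by length makes the signed problem hard, although it is easy with unit costs.

The entropy potential of~\cite{Kozma} loses constant factors, so it is too coarse for a reduction. We use parity instead. Both proofs first pass to a version of the problem in which individual elements can be made expensive to move. For Theorem~\ref{thmB}, two very expensive elements then divide every good solution into three phases. For Theorem~\ref{thmP}, we force a whole network of reversals, of logarithmic depth, that carries signals between gadgets.

Some ingredients have precedents. The rank argument in Lemma~\ref{weights} is the ``oddtown'' argument~\cite{Ber}. Alternations of two colours are also counted in~\cite{Bender,JOP}. The layout in Section~\ref{secP} resembles the staircases used for pattern matching in~\cite{JK}, and its AND and OR gadgets are in the spirit of constraint logic~\cite{HD}.

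\paragraph{Conventions.}
A \emph{schedule} is a sequence of operations that sorts $S$. We identify a reversal with the set of elements in its block. The same set may be reversed several times, and then counts several times. The \emph{load} of an element is the number of reversals containing it. We specify a permutation by listing its elements in their input order and in their sorted, or output, order. Two elements are \emph{inverted} if these orders disagree on them. We use three immediate facts.
\begin{enumerate}[(O1)]
\item Two elements are inverted if and only if they share an odd number of reversals.
\item As long as two elements take part in the same reversals, the set of elements between them does not change.
\item Deleting some elements throughout a schedule leaves a schedule for the other elements.
\end{enumerate}

\section{Block-reversals}

We reduce from vertex cover. Unless $\mathsf P=\mathsf{NP}$, the vertex cover number of a cubic graph cannot be approximated in polynomial time within some constant factor greater than $1$~\cite{AK}.

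\paragraph{Weights.}
Let $S$ have $N$ elements with positive integer weights $\omega(x)$. Let $B_\omega(S)$ be the minimum of $\sum_x\omega(x)\,\mathrm{load}(x)$ over all schedules in which \emph{every load is odd}. Reversals of a single element are allowed. Let $S^\lambda$ arise from $S$ by replacing each $x$ with a decreasing run of $\lambda\omega(x)$ consecutive values.

\begin{lemma}\label{weights}
If $\lambda>N(B_\omega(S)+1)$, then $B_\omega(S)-1<B(S^\lambda)/\lambda\le B_\omega(S)$.
\end{lemma}

\begin{proof}
For the upper bound, move the runs as units. Each is reversed an odd number of times, and so ends up increasing.

For the lower bound, take an optimal schedule for $S^\lambda$, of cost $\lambda C$. Choose a representative $\hat x$ from the run of each $x$, uniformly and independently. The expectation of $\sum_x\omega(x)\,\mathrm{load}(\hat x)$ is $C$. Keep only the representatives, and only the reversals that contain at least two of them. Then reverse by itself each representative whose load is now even. This gives a schedule for $S$ with odd loads.

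Let $\mathcal R_x$ be the family of original reversals that contain a representative other than $\hat x$. Its expected size is at most $C$. Call an element of the run of $x$ \emph{bad} if its original load is even and all its reversals belong to $\mathcal R_x$. The new load of $\hat x$ exceeds the original one only if $\hat x$ is bad, and then only by one.

Any two elements of a run are inverted. By (O1), the incidence vectors of the bad elements in $\mathbb F_2^{\mathcal R_x}$ have a Gram matrix with zeros on the diagonal and ones elsewhere. The rank of such a matrix is at least its order minus one, so at most $|\mathcal R_x|+1$ elements are bad. As $\mathcal R_x$ is independent of $\hat x$, the probability that $\hat x$ is bad is at most $(C+1)/(\lambda\omega(x))$. The expected cost of the new schedule is therefore at most $C+N(C+1)/\lambda<C+1$.
\end{proof}

The lemma also holds in the signed model if all elements of $S^\lambda$ are negative. The schedule for the upper bound corrects every sign, and ignoring signs can only lower the cost.

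\paragraph{The hard input.}
Let $G$ be a cubic graph on $[v]$, with $e$ edges and vertex cover number $\kappa$. Vertex $i$ gets a \emph{window} of four elements $a_i,b_i,c_i,d_i$. The windows and two \emph{pivots} $Z_L,Z_R$ form the \emph{heavy} elements, ordered as follows:
\begin{align*}
\text{input:}\quad & Z_L\;\; a_1b_1c_1d_1\;\;\cdots\;\; a_vb_vc_vd_v\;\; Z_R,\\
\text{output:}\quad & Z_L\;\; b_1c_1d_1a_1\;\;\cdots\;\; b_vc_vd_va_v\;\; Z_R.
\end{align*}
A \emph{gap} is the space between two consecutive heavy elements. We add the following \emph{light} elements, ordered arbitrarily wherever several are adjacent.
\begin{itemize}
\item The \emph{clock} starts to the right of $Z_R$ and ends to the left of $Z_L$.
\item An \emph{exit element} starts in each input gap other than those between $a_i$ and $b_i$. All exit elements end to the right of $Z_R$.
\item An \emph{entry element} ends in each output gap other than those between $d_i$ and $a_i$. All entry elements start to the left of $Z_L$.
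\item For each edge $\{i,j\}$ with $i<j$, a \emph{parcel} starts between $a_i$ and $b_i$ and ends between $d_j$ and $a_j$.
\end{itemize}
There are $\ell=6v+3+e$ light elements. Put $W=(11v+3)(\ell^2+\ell)$. Light elements have weight $1$, window elements have weight $W$, and pivots have weight $5vW$. We show that this weighted permutation $S$ satisfies
\begin{equation}\label{sandwich}
22v+2\kappa\;\le\; B_\omega(S)/W\;\le\; 22v+2\kappa+1.
\end{equation}

\paragraph{From a vertex cover to a schedule.}
Let $K$ be a minimum vertex cover. To \emph{carry} light elements across a block of heavy ones, we place them next to the block and include them in its reversal. Other light elements beside the block are left out.
\begin{enumerate}
\item For $i\in K$, reverse $a_i$, carrying the parcels that start next to it to its left. Call these parcels \emph{early}, and the others \emph{late}.
\item Sweep from left to right, reversing the blocks $a_ib_i$, $c_i$, $d_i$ in turn. Carry along the exit elements and the early parcels. Leave each early parcel just to the left of its $d_j$. Each window now reads $b_ia_ic_id_i$.
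\item Reverse $Z_R$, carrying the exit elements to the right and the clock to the left.
\item Sweep from right to left, reversing $d_i$, $a_ic_i$, $b_i$ and carrying only the clock. Each window now reads $b_ic_ia_id_i$.
\item Reverse $Z_L$, carrying the clock to the left and the entry elements to the right.
\item Sweep from left to right, reversing $b_i$, $c_i$, $a_id_i$. The early parcels lie inside the blocks $a_jd_j$ and so reach their gaps. Carry the entry elements to their gaps. Pick up each late parcel, which is now between $b_i$ and $c_i$, and leave it just to the right of its $a_j$.
\item For $j\in K$, reverse $a_j$, carrying these late parcels to its left.
\end{enumerate}
A late parcel has $i\notin K$, hence $j\in K$, so every parcel is delivered. The pivots have load $1$. The elements $a_i$ with $i\in K$ have load $5$, and the other window elements have load $3$. The heavy elements thus cost $(22v+2\kappa)W$.

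There are at most $11v+2$ reversals of heavy elements. Arranging and carrying light elements costs at most $\ell^2+\ell$ for each of them. The same amount suffices at the end to order the light elements and make their loads odd. This proves the upper bound in~\eqref{sandwich}.

\paragraph{From a schedule to a vertex cover.}
Consider any schedule with odd loads. If a pivot has load at least $3$, the cost is at least $20vW+4vW\ge(22v+2\kappa)W$. So assume that both pivots have load $1$.

By (O1), the reversal of a pivot contains no other heavy element. The clock must cross $Z_R$ before $Z_L$. The two pivot reversals therefore divide the schedule into phase~1 (before that of $Z_R$), phase~2 (between them), and phase~3 (after that of $Z_L$).

When $Z_R$ is reversed, the clock and all exit elements lie to the right of all window elements. When $Z_L$ is reversed, the clock and all entry elements lie to their left. Hence every window element is crossed by the leftmost exit element in phase~1, by the clock in phase~2, and by the rightmost entry element in phase~3. Its load is at least $3$.

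Call a vertex \emph{unpaid} if all four of its elements have load exactly $3$, and \emph{paid} otherwise. As loads are odd, the cost is at least $22vW$, plus $2W$ for each paid vertex. It remains to show that the paid vertices cover all edges.

An element of an unpaid window takes part in exactly one reversal in each phase. If two such elements share their reversal in phase~1, then by (O2) no exit element starts between them, since it could not get out in time. So only pairs $a_i,b_i$ can share it. Symmetrically, only pairs $d_i,a_i$ can share their reversal in phase~3.

Let $i$ be unpaid. By (O1), no two of $b_i,c_i,d_i$ share their reversal in phase~2, whereas $a_i$ and $c_i$ do. Thus $a_i$ must cross $b_i$ in phase~1 and $d_i$ in phase~3.

Now suppose that both ends of an edge $\{i,j\}$, $i<j$, are unpaid. The two windows share no reversal in phases~1 and~3, hence by (O1) none in phase~2. So window $i$ always lies to the left of window $j$. In phase~2 the clock crosses each of these eight elements once, from right to left, and so it crosses all of window $j$ before any of window $i$.

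Consider the moment just after the clock has crossed window $j$. Until then, $a_i$ and $b_i$ have taken part in the same reversals, so the parcel of the edge is still between them. From then on, $d_j$ and $a_j$ take part in the same reversals, so the parcel is already between those two. This contradiction proves~\eqref{sandwich}.

\paragraph{The approximation gap.}
Apply Lemma~\ref{weights} with $\lambda=N(25vW+1)+1$. The permutation $S^\lambda$ has polynomial length $n\ge14v\lambda W$, and
\[
\left|\frac{B(S^\lambda)}{\lambda W}-(22v+2\kappa)\right|\le1 .
\]
In particular, $B(S^\lambda)\le25v\lambda W\le2n$. Since $v\le2\kappa$ in a cubic graph, a $(1+\varepsilon)$-approximation of $B(S^\lambda)$ yields a number between $\kappa$ and $(1+25\varepsilon)\kappa+1$. Graphs with bounded $\kappa$ can be solved exactly, so Theorem~\ref{thmB} follows.

\section{Partitioned reversals}\label{secP}

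Membership in NP is clear, as $n$ steps always suffice. For hardness we reduce from 3-SAT. In this section, a \emph{reversal} is a block with at least two elements in some step.

\paragraph{Budgets.}
We first show that the load of each element can be limited separately.

\begin{lemma}\label{budgets}
Let $S$ have $N$ elements, and let $\beta(x)\in\{0,\dots,k\}$ be a budget for each element. In time polynomial in $N$ and $3^k$, one can construct a permutation $S^*$ of length at least $9^k$ with the following property: $S^*$ can be sorted in $k$ steps if and only if $S$ has a $k$-step schedule with $\mathrm{load}(x)\le\beta(x)$ for all $x$.
\end{lemma}

\begin{proof}
A \emph{change} in a 0/1 word is a pair of adjacent unequal letters. A step preserves the changes inside its blocks. A change between two blocks can disappear only if one of them has a change inside. At most two changes thus disappear for each one that is preserved, and the number of changes drops by a factor of at most $3$. As a step is its own inverse, the number also grows by a factor of at most $3$.

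The factor $3$ is attained. If a word has runs numbered $0,\dots,3^j$, then reversing the runs $3i+1$ and $3i+2$ as one block, for all $i$, leaves $3^{j-1}$ changes. So the word $0101\cdots01$ of length $3^d+1$ can be sorted in $d$ steps. Replace each letter by its final position, and call the resulting permutation $Q_d$. It can be sorted in $d$ steps. Fewer steps do not suffice, even if reversing the whole sequence is free, since that preserves the number of changes.

Put $M=4kN^2 9^k$. To obtain $S^*$, replace each $x$ by a \emph{wall} on an interval of values. The wall consists of $M$ consecutive copies of $Q_{k-\beta(x)}$, called \emph{cells}, on increasing intervals of values. The whole wall is written backwards if $\beta(x)$ is odd.

Given a schedule for $S$ within the budgets, move the walls as units. Use steps in which $x$ is idle to reverse its wall alone, until the total number of reversals of the wall is exactly $\beta(x)$. Use the remaining $k-\beta(x)$ steps to sort its cells in parallel, in mirror image whenever the wall is backwards. This sorts $S^*$.

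Conversely, consider a $k$-step schedule for $S^*$. A block \emph{splits} a cell if it contains some but not all of its elements. Colour the elements of a block $1$ and all others $0$. This colouring has at most $2$ changes at the time of the block, hence at most $2\cdot3^k$ in the input. So a block splits at most $2\cdot3^k$ cells. A cell meets at most $2k\cdot3^k$ blocks, and together these split at most $4k9^k$ cells.

Choose one cell from each wall, uniformly and independently. By a union bound over the $N(N-1)$ ordered pairs, there is a choice for which no block meets one chosen cell and splits another. Delete all other cells. Each block now lies inside a cell or is a union of cells. Contracting the cells gives a schedule for $S$. In each step that contributes to the load of $x$, its cell is reversed as a whole. The cell needs $k-\beta(x)$ other steps, so the load of $x$ is at most $\beta(x)$.
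\end{proof}

It now suffices to prove that sorting within budgets is NP-hard for $k=\fO(\log N)$.

\paragraph{Layers and rows.}
Fix $m=2^\tau$ and $h\equiv1\pmod 6$. There are $2m$ \emph{columns}, numbered from $0$. The elements form \emph{layers} $U_0,\dots,U_h$, together with \emph{separators} $s_1,\dots,s_h$. Layer $U_r$ consists of $m$ nonempty sequences, called \emph{pieces}, one in each column $q\equiv r\pmod2$. We describe the pieces below.

For $1\le r\le h$, \emph{row} $r$ lists the pieces of $U_{r-1}$ and $U_r$ in column order, with $s_r$ between columns $m-1$ and $m$. A piece of $U_r$ thus occurs in rows $r$ and $r+1$, if both exist. Some pieces are declared \emph{flipped}, and are written backwards in the second of these rows.

We \emph{gather} a row in $\tau$ steps, called \emph{levels}. At level $j=1,\dots,\tau$, divide the columns into groups of $2^{j+1}$. Inductively, a group reads $E\,O\,E'\,O'$, where $E,E'$ consist of pieces from even columns and $O,O'$ of pieces from odd columns. We reverse $O\,E'$, together with $s_r$ if $j=\tau$. For example, with bars marking reversed pieces,
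\[
0\,1\,2\,3\;s\;4\,5\,6\,7\;\longrightarrow\;
0\,\bar2\,\bar1\,3\;s\;4\,\bar6\,\bar5\,7\;\longrightarrow\;
0\,\bar2\,6\,\bar4\;s\;\bar3\,1\,\bar5\,7 .
\]
In the end the two layers lie on opposite sides of $s_r$. The arrangement of each depends only on its own pieces.

A block of level $j$ consists of the odd columns in $[z-2^j,z)$ and the even columns in $[z,z+2^j)$, where $z$ is an odd multiple of $2^j$. Columns $z-1$ and $z$ lie in no block of lower level. Columns $0$ and $2m-1$ lie in no block at all.

The \emph{frame} is the following sequence of $2\tau+2$ steps, starting from
\[
(\text{row }1)\;s_2\;(\text{row }3)\;s_4\;\cdots\;s_{h-1}\;(\text{row }h).
\]
\begin{enumerate}
\item Gather all odd rows in parallel. The result has the form $U_0\,s_1\,U_1\,s_2\cdots s_h\,U_h$.
\item Reverse each flipped piece.
\item Reverse each layer. For even $r$, the stretch $U_{r-1}\,s_r\,U_r$ is now the mirror image of the gathered row $r$.
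\item Undo the gathering of all even rows, in mirror image. This leaves each even row written backwards.
\end{enumerate}
The reversals in these steps are the \emph{frame blocks}.

\paragraph{Gadgets and wires.}
\emph{Track} $q$ is the boundary between columns $q-1$ and $q$. We use only tracks $2,\dots,m-1$. In every row, the two sides of a track belong to different layers.

A \emph{gadget} sits on a track in one row. It has a \emph{centre}, the element next to the track on one side, and $t\in\{2,3\}$ \emph{leaves}, the nearest $t$ elements on the other side. The centre is \emph{linked} to each leaf. The \emph{move} of the gadget takes the centre past its leaves and keeps their order. The move, or its inverse, can be performed in at most three steps in two ways.
\begin{itemize}
\item \emph{Separately:} swap the centre with each leaf. The centre has load $t$, and each leaf has load $1$.
\item \emph{Jointly} for two neighbouring leaves: pass both in one reversal, and restore their order with another. The centre has load $t-1$, and these two leaves have load $2$. A third leaf is passed by a swap and has load $1$.
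\end{itemize}

Gadgets are chained into \emph{wires}, which run along the tracks towards higher or towards lower rows. A \emph{standard piece} is
\[
a\;c\;g\;c'\,a'.
\]
Here $g$ is its \emph{pin}, $a,a'$ are \emph{ports}, and $c,c'$ are their \emph{partners}. The pair $a\,c$ is present only if a wire passes along the track on its left. Then $a,c$ are the leaves of a gadget in the row from which the wire arrives, and $a$ is the centre of a gadget in the row towards which it continues. The pair $c'a'$ serves the track on the right in the same way. A gadget whose leaves are one port and one partner is \emph{plain}.

All pieces are standard and not flipped, except that layers $U_r$ with $r\equiv2\pmod3$ may also contain the following \emph{special} pieces, in columns $2,\dots,m-2$.
\begin{itemize}
\item A \emph{crossing} is a flipped standard piece with at least one port. It exchanges the contents of its two tracks.
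\item An \emph{AND piece} is $a\,a'$, and an \emph{OR piece} is $a\,c\,a'$, with ports $a,a'$ and partner $c$. A wire arrives on one track, and all elements of the piece are the leaves of its gadget. The other track is unused in that row. In the other row, $a$ and $a'$ are centres, and two wires continue along the two tracks.
\item A \emph{meeting piece} is $c\,a\,c'$, with port $a$ and partners $c,c'$. Two wires end here. One arrives on the left track from the lower-numbered row, with leaves $c,a$. The other arrives on the right track from the higher-numbered row, with leaves $a,c'$.
\end{itemize}
Instead of an arriving wire, an OR piece may have a \emph{root}. This is a centre that belongs to no other gadget, placed at the end of the neighbouring standard piece.

The gadgets of a row occupy disjoint intervals. As special layers are three apart, the first two gadgets on a wire that leaves an AND or OR piece are plain.

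\paragraph{The hard input.}
Take a formula with three literals per clause, in which every literal occurs.

For each variable, use a root and an OR piece to start two wires towards higher rows, one for each literal. Split these with AND pieces until there is one wire for each occurrence of the literal. For each clause, use a root and two OR pieces to start three wires towards lower rows, one for each occurrence in the clause. Let the two wires of every occurrence end in a common meeting piece.

We place the variables in the first rows, the clauses in the last rows, and all meeting pieces in one layer between them. Consecutive special layers use columns of opposite parity, so any two adjacent tracks can be exchanged within two special layers. The wires can therefore be rearranged at will. It suffices to take $m$ linear and $h$ polynomial in the size of the formula.

The input order of $S$ is the first sequence of the frame, with the moves of all gadgets in odd rows applied. The output order is the last sequence of the frame, with the mirrored moves of all gadgets in even rows applied. Put $k=2\tau+8$. The budget of an element is the number of frame blocks containing it, plus an \emph{allowance}:
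\begin{center}
\begin{tabular}{ll}
pins and separators & $0$\\
partners and roots & $2$\\
a port that is the centre of a gadget with $t$ leaves & $t+1$\\
the port of a meeting piece & $3$
\end{tabular}
\end{center}
No budget exceeds $k$, and $3^k$ is polynomial in $m$. We show that $S$ can be sorted in $k$ steps within the budgets if and only if the formula is satisfiable.

\paragraph{From an assignment to a schedule.}
Spend three steps on the gadgets of the odd rows, perform the frame, and spend three steps on the gadgets of the even rows.

For each variable, perform jointly the root gadget, for the partner and the port of the false literal, and all later gadgets on the wires of that literal. For each clause, perform jointly the gadgets on the path from its root to one true occurrence. In each OR piece on the path, choose the partner and the port on the path. Perform all other gadgets separately.

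Outside the frame, roots have load $2$ and partners have load at most $2$. A port that is a centre has load $2+(t-1)$ or $1+t$. A meeting port has load at most $3$, since its literal is not both false and true. All budgets are respected.

\paragraph{The frame is forced.}
Conversely, fix any schedule within the budgets. We \emph{match} the frame blocks, one at a time, with distinct reversals of this schedule that have the same elements. At every stage, (O1) gives the following for any two elements $x,y$:
\begin{equation}\label{parity}
\#\{\text{unmatched reversals}\ni x,y\}\equiv\#\{\text{unmatched frame blocks}\ni x,y\}+[x,y\text{ linked}]\pmod 2 .
\end{equation}
A pin or separator has no links. It also lies in no more unmatched reversals than unmatched frame blocks. This gives the \emph{pinning rule}: if it lies in exactly one unmatched frame block $F$, then $F$ can be matched. Indeed, by~\eqref{parity} it lies in some unmatched reversal. There is only one, and by~\eqref{parity} again this reversal equals $F$.

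The separator $s_r$ lies only in the block $T_r$ of level $\tau$ in row $r$. So all $T_r$ can be matched, and no other reversal contains a separator. In particular, the separators keep their order.

We claim that \emph{every other reversal lies within two consecutive layers}. The set of elements between $s_r$ and $s_{r+1}$ changes only at $T_r$ and $T_{r+1}$, and is determined by which of these have happened. Take an element $x\in U_r$ that lies in both blocks. In the input, the odd-numbered one of the two separators lies between $x$ and the even-numbered one. The even-numbered block therefore cannot come first. So the two blocks occur in the same order as in the frame, and the set between the separators takes the same three values as in the frame. These are a subset of the odd row, the layer $U_r$, and a subset of the even row. Likewise, the elements before $s_1$ always belong to row $1$, and those after $s_h$ to row $h$. The claim follows.

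Each layer has a pin in column $0$ or $2m-1$. The pinning rule applied to it matches the reversal of that layer.

Next we match the gathering blocks, from level $\tau-1$ down to level $1$. Fix a level $j$ and an odd multiple $z$ of $2^j$. Let $F_r$ be the corresponding block in row $r$, and put $F_0=F_{h+1}=\emptyset$. For $r\not\equiv2\pmod3$, let $g_r$ be the pin of $U_r$ in column $z-1$ or $z$. The only unmatched frame blocks containing $g_r$ are $F_r$ and $F_{r+1}$.

Let $r\equiv0\pmod3$. By~\eqref{parity}, $g_r$ lies in an unmatched reversal $A$ that meets $U_{r+1}$. If $r>0$, it also lies in one that meets $U_{r-1}$, and by the claim this is not $A$. These exhaust its budget. So $A$ is the only unmatched reversal that contains $g_r$ and meets $U_{r+1}$. By~\eqref{parity}, $A$ agrees with $F_{r+1}$ on $U_{r+1}$, and in particular $g_{r+1}\in A$. The same argument for $g_{r+1}$ shows that $A$ agrees with $F_{r+1}$ on $U_r$. Hence $A=F_{r+1}$, and we match the two. The pinning rule for $g_r$ and $g_{r+1}$ now matches $F_r$ and $F_{r+2}$, where these are nonempty. As $h\equiv1\pmod3$, this covers all rows.

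Finally, the pin of each crossing matches the reversal of that piece. All frame blocks are now matched.

\paragraph{From a schedule to an assignment.}
From here on, \emph{reversal} means an unmatched reversal. We know three things:
\begin{itemize}
\item The number of reversals containing an element is at most its allowance.
\item Two elements share an odd number of reversals if and only if they are linked.
\item Every reversal lies within two consecutive layers.
\end{itemize}
A partner has allowance $2$ and is linked only to its centre. It follows that
\begin{equation}\label{twin}
\text{if a partner lies in two reversals, then these differ exactly in its centre.}
\end{equation}

A gadget \emph{fires} if some reversal contains its centre and two of its leaves. These leaves are then \emph{active} in the gadget. If a gadget does not fire, its centre lies in $t$ distinct reversals that each contain a leaf. So every root gadget fires.

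\begin{lemma}\label{propagate}
If a port is active in one gadget and is the centre of another, then the second gadget fires.
\end{lemma}

\begin{proof}
Let $a$ be the port, in a layer $U$. Let $A$ be a reversal containing $a$, the centre of the first gadget, and another leaf $x$. Let $V$ be the layer of the $t$ leaves of the second gadget. The centre of the first gadget lies in the layer on the other side of $U$, so $A$ misses $V$.

Suppose that the second gadget does not fire. Then $a$ lies in $t$ reversals that each contain one of its leaves. Together with $A$, these exhaust the allowance of $a$. As $a$ and $x$ are not linked, they share a second reversal $A_1$, which must contain a leaf $y\in V$ of the second gadget. If $x$ is a partner, then~\eqref{twin} gives $A_1\subset A$, a contradiction.

So $x$ is the other port of an AND or OR piece. It is the centre of a plain gadget, with a partner $c\in V$, and it has allowance $3$. As $x$ and $y$ are not linked, they share a reversal $A_2\ne A_1$. The reversals containing $x$ are thus exactly $A,A_1,A_2$. Since $c$ is linked to $x$, it lies in exactly one of $A_1,A_2$, say $A_i$. There it meets $y$, to which it is not linked. By~\eqref{twin}, $A_i\setminus\{x\}$ is also a reversal.

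Now $y$ lies in the three distinct reversals $A_1$, $A_2$, and $A_i\setminus\{x\}$, all within $U\cup V$. If $y$ is a partner, this exceeds its allowance. Otherwise $y$ is the centre of a plain gadget and has allowance $3$. But it needs a fourth reversal to meet its own leaves, which lie outside $U\cup V$.
\end{proof}

\begin{lemma}\label{meet}
The port of a meeting piece is not active in both of its gadgets.
\end{lemma}

\begin{proof}
Let the piece be $c\,a\,c'$ in $U_r$, and let the centres be $b\in U_{r-1}$ and $b'\in U_{r+1}$. Suppose that there are reversals $A\supseteq\{b,c,a\}$ and $A'\supseteq\{b',c',a\}$. Each partner must share a second reversal with $a$. By~\eqref{twin}, $A\setminus\{b\}$ and $A'\setminus\{b'\}$ are therefore reversals too.

All four contain $a$, so two of them coincide. Since $A$ meets $U_{r-1}$ and $A'$ meets $U_{r+1}$, the only possibility is $A\setminus\{b\}=A'\setminus\{b'\}$. Then $c'$ lies in $A$, $A'$, and $A'\setminus\{b'\}$, which exceeds its allowance.
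\end{proof}

When a plain gadget or the gadget of an AND piece fires, all its leaves are active. When the gadget of an OR piece fires, at least one of its ports is active.

By Lemma~\ref{propagate}, every variable thus has a literal whose meeting ports are all active on the variable side. Make that literal false. Similarly, every clause has an occurrence whose meeting port is active on the clause side. By Lemma~\ref{meet}, the literal of this occurrence was not made false. So the formula is satisfied.

Applying Lemma~\ref{budgets} gives a permutation of polynomial length $n\ge9^k$. This proves Theorem~\ref{thmP}.

\paragraph{Remark.}
Both theorems concern inputs that cost far less than the worst case, namely $\fO(n)$ and $\fO(n\log n)$. Theorem~\ref{thmP} separates only $k$ steps from $k+1$ steps. It does not rule out an approximation scheme for $P(S)$.

\end{document}
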